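\documentclass[aps,prd,twocolumn,floatfix,nofootinbib,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Composite Flavored Dark Matter and the Galactic Center Gamma-Ray Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottom flavored dark matter no longer explains the Galactic Center gamma-ray excess. Its $t$-channel annihilation is excluded by direct detection and the LHC, and dwarf galaxies now constrain the thermal cross section itself. We show that these bounds can be evaded by making the same matter fields doublets of a confining SU(2). The dark matter is then a pseudo-Goldstone diquark, stabilized by flavor symmetry, which annihilates to mesons that decay to $b\bar b$. Chiral symmetry enforces a second channel that is open at freeze-out but nearly closed today. As a result, a 75 GeV thermal relic mimics a 39 GeV particle annihilating to $b\bar b$ with $\sigma v\simeq(0.4$--$1.15)\times10^{-26}\,{\rm cm^3/s}$, without a resonance. Relative to the elementary model, our benchmarks lower the coupling from 2.2 to 0.5, reduce elastic scattering by four to nine orders of magnitude, and extend the range of validity from 400 TeV to at least $10^9$ GeV. Matching the observed flux below the dwarf limits requires a dense inner Galactic halo.
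\end{abstract}


\maketitle

If dark matter (DM) is a thermal relic, its annihilations may still be visible, and nowhere more brightly than in the inner Milky Way. The GeV excess found there in {\it Fermi} data~\cite{Goodenough,Daylan,Calore} persists after nearly eighteen years of observation~\cite{Kim}. Its origin is unsettled, and unresolved pulsars remain a candidate. Its spectrum, however, is well described by DM with a mass near 40 GeV annihilating to $b\bar b$.

Flavored Dark Matter (FDM)~\cite{BPS,ABCK} can explain a preference for bottom quarks. Minimal Flavor Violation (MFV)~\cite{MFV} suppresses flavor changing processes in these theories, and implies a $Z_3$ symmetry, flavor triality, that stabilizes the DM~\cite{BPS,BLW}. Agrawal, Batell, Hooper and Lin~\cite{ABHL} applied this framework to the excess, using a flavor triplet of Dirac fermions, $\chi$, and a colored scalar, $\phi$. For $m_\phi=725$ GeV, their model needs a coupling $\lambda_b=2.16$, predicts a DM-nucleon cross section $\sigma_n=1.1\times10^{-45}\,{\rm cm}^2$, and breaks down by about 400 TeV.

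That model is now excluded. Its $\sigma_n$ is 500 times the LZ limit of $2.2\times10^{-48}\,{\rm cm}^2$~\cite{LZ}, and the sbottom bound $m_\phi>1270$ GeV~\cite{ATLAS} would require $\lambda_b\simeq3.8$. Indeed, all simplified $t$-channel models of the excess were ruled out by 2016~\cite{EHW}. The survivors in recent surveys rely mainly on resonances, pseudoscalar mediators or secluded sectors~\cite{Kong,Hu}. Dwarf galaxies pose a further problem: at 40 GeV, their limits on annihilation to $b\bar b$ lie a factor of 2.1--4.7 below the thermal value~\cite{Raman}.

In this letter, we restore the FDM explanation by gauging an SU(2) under which $\chi$ and $\phi$ are doublets. Annihilation is then governed by chiral symmetry rather than by $\phi$ exchange. Our main result, Eq.~(\ref{eq:R}), bounds the present-day annihilation rate from both sides in terms of one ratio of dark quark masses. For flavor-universal couplings, the gamma-ray signal is four to five times weaker than that of a thermal relic annihilating directly to $b\bar b$.

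Several ingredients are borrowed. Secluded annihilation~\cite{PRV} was applied to the excess in Refs.~\cite{Abdullah,Martin,Berlin}, SU(2) diquarks were proposed as thermal relics in Ref.~\cite{BuckleyNeil}, and the colored portal to a confining sector is that of Refs.~\cite{BaiSchwaller,Renner}. The closest precursor is Ref.~\cite{Beauchesne}, from which we take the freeze-out of stable dark mesons into lighter unstable ones. Stability there requires several portal couplings to vanish, whereas here it follows from MFV. Degenerate dark pions were used for the excess in Ref.~\cite{Heikinheimo}, which turned to freeze-in because a thermal relic gave too faint a signal. The same velocity suppression is exploited in Refs.~\cite{Kopp,Carmona}, and heavier unstable mesons are considered in Ref.~\cite{Cheng}. What is new here is an MFV model in which suppressed and unsuppressed channels necessarily coexist, with a calculable ratio.

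We keep the interactions of Ref.~\cite{ABHL},
\begin{equation}
{\cal L}\supset[m_\chi]_{ij}\,\chi_i\chi^c_j+\lambda_{ij}\,\chi_i d^c_j\,\phi+{\rm h.c.},
\end{equation}
with the new SU(2) indices contracted antisymmetrically. The Weyl fermions $\chi,\chi^c$ are Standard Model (SM) singlets, and $\phi$ has the SM charges of a right-handed down quark. We set the dark $\theta$ angle to zero. Taking $\chi$ to be a triplet of the flavor group U(3)$_D$, MFV gives
\begin{align}
m_\chi&=m_0+\Delta m\,y_d^\dagger y_d\simeq{\rm diag}(m_1,m_1,m_3),\nonumber\\
\lambda&=\lambda_0+\lambda_1y_d^\dagger y_d\simeq{\rm diag}(\lambda_d,\lambda_d,\lambda_b).
\end{align}
As in Ref.~\cite{ABHL}, we allow the $y_b$-dependent terms to be large and take the $b$-flavored fermion to be the lightest, $0<m_3<m_1$. These couplings conserve each quark flavor, and so generate no meson mixing.\footnote{Insertions of $y_u$ give off-diagonal entries of relative size $|V_{ts}|m_s/m_b\sim10^{-3}$ or less, which we drop. The $y_s^2$ term splits the two DM flavors found below by about 10 MeV. The heavier one can decay only by violating strangeness, and is cosmologically stable.}

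Our one dynamical assumption is the standard one: the gauge group confines and breaks the SU(6) symmetry of the six doublets to Sp(6)~\cite{Peskin}. Lattice studies find QCD-like behavior even with four flavors~\cite{Karavirta}. The 14 pseudo-Goldstone bosons are described by
\begin{equation}
{\cal L}=\frac{f^2}{8}{\rm tr}\,\partial_\mu U\partial^\mu U^\dagger
+\frac{f^2B}{4}{\rm tr}\,\hat m\,(U+U^\dagger),
\label{eq:chiral}
\end{equation}
where $U=e^{i\hat\Pi/f}$ and $\hat m={\rm diag}(m_\chi,m_\chi)$. Eight of them are mesons and six are diquarks. With the diquarks set to zero, $\hat\Pi={\rm diag}(\Pi,\Pi^T)$, where $\Pi$ is expanded in Gell-Mann matrices. Equation~(\ref{eq:chiral}) then reduces to the three-flavor Lagrangian of QCD, in the convention $f_\pi=92$ MeV.

The quark masses preserve Sp(4)$\times$Sp(2), under which ${\bf14}=({\bf4},{\bf2})+({\bf1},{\bf1})+({\bf5},{\bf1})$. Each multiplet contains a meson, so the QCD mass formulas apply. In the same order,
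\begin{gather}
m^2=B(m_1+m_3),\qquad m_\eta^2=m^2(1-v_\eta^2),\nonumber\\
m_\pi^2=m^2(1+3v_\eta^2),\qquad v_\eta^2\equiv\frac{m_1-m_3}{3(m_1+m_3)}<\frac13 .
\end{gather}
The $({\bf4},{\bf2})$ consists of two complex diquarks, $D_i\sim\chi_b\chi_i$, and two complex mesons, $K_i\sim\chi_b^c\chi_i$, with $i=d,s$.

The $D_i$ are the lightest states with nonzero triality, and constitute the DM. Triality forbids their decay to SM particles through any MFV operator, including the gauge-invariant mass term $\chi_i\chi_j$. The choice of gauge group is important. For SU($N\geq3$), every pseudo-Goldstone boson has zero triality. For SU(2), Fermi statistics forbids a lighter scalar diquark $\chi_b\chi_b$, so the DM is always heavier than the $\eta$, by at most 23\%. For numerical results we take $m=75$ GeV and $m_3=m_1/7$, so that $v_\eta=1/2$, $m_\eta=65$ GeV and $m_\pi=99$ GeV.

The mesons decay through the operator obtained by integrating out $\phi$,
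\begin{equation}
{\cal L}_{\rm eff}=\frac{\lambda_i\lambda_j}{2m_\phi^2}
(\chi_j^\dagger\bar\sigma^\mu\chi_i)(d_j^{c\dagger}\bar\sigma_\mu d^c_i).
\label{eq:portal}
\end{equation}
Up to a sign, the dark current contains $(f/2)\partial^\mu\Pi_{ij}$, with $\Pi_{bb}=-2\eta/\sqrt3$ and $\Pi_{ib}=\sqrt2K_i$. The amplitudes are proportional to quark masses, so $\eta\to b\bar b$ dominates even for universal couplings.\footnote{For $\lambda_d\ll\lambda_b$, the anomaly adds $\eta\to gg$ at the relative rate $\alpha_s^2m_\eta^2/(12\pi^2m_b^2)\simeq7\%$, which we neglect.} The widths are
\begin{equation}
\Gamma_\eta=\frac{\lambda_b^4f^2m_b^2m_\eta}{32\pi m_\phi^4},\qquad
\Gamma_K=\frac{3m}{4m_\eta}\frac{\lambda_d^2}{\lambda_b^2}\,\Gamma_\eta ,
\end{equation}
in agreement with Ref.~\cite{Carmona}.

Freeze-out occurs at $x\equiv m/T=x_f\simeq23$, when the Hubble rate is $H_f\simeq1.3\times10^{-17}$ GeV. With a running mass $m_b=2.9$ GeV,
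\begin{equation}
\frac{\Gamma_\eta}{H_f}\simeq670\left(\frac{f}{400\,{\rm GeV}}\right)^2
\left(\frac{100\,{\rm TeV}}{m_\phi/\lambda_b}\right)^4 .
\end{equation}
The $\eta$ density departs from equilibrium by a fraction of order $xH/\Gamma_\eta$. We restrict ourselves to
\begin{equation}
m_\phi/\lambda_b\lesssim100\ {\rm TeV},\qquad 2\times10^{-3}\lesssim\lambda_d/\lambda_b\leq1 ,
\label{eq:window}
\end{equation}
with $m_\phi$ well above the confinement scale. The first condition keeps this departure below about 5\% at freeze-out. The second ensures that the unstable states decay before nucleosynthesis. The slowest are the $\pi$ states, which decay to a $D$ or $K$ and two quarks at a rate of order $10^{-3}\,\Gamma_K$, and so live for less than about 0.1 s.

We now compute the annihilation rates. Label the eight real states of the $({\bf4},{\bf2})$ by $a,b,c,d$. There are no cubic vertices, so the meson amplitudes take their leading-order QCD values~\cite{GNP},
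\begin{align}
{\cal M}(K_d\bar K_d\to\eta\eta)&=\frac{9s-8m^2}{12f^2},\label{eq:etaamp}\\
{\cal M}(K_d\bar K_d\to K_s\bar K_s)&=\frac{s+t-u}{4f^2},\label{eq:Kamp}
\end{align}
where we used $3m_\eta^2+m_\pi^2=4m^2$. By symmetry, the amplitude for $ab\to\eta\eta$ is $\delta_{ab}$ times Eq.~(\ref{eq:etaamp}).

The amplitude for $ab\to cd$ is also determined. Four copies of $({\bf4},{\bf2})$ admit $3\times2$ invariants. These are the three pairings of $\delta_{ab}\delta_{cd}$ and of $J_{ab}\!\cdot\!J_{cd}\equiv\sum_AJ^A_{ab}J^A_{cd}$. Here $J^{1,2,3}$ are the real antisymmetric generators of Sp(2), which anticommute and square to $-1$. At this order, Bose symmetry makes the coefficient of $\delta_{ab}\delta_{cd}$ linear in $s$, and that of $J_{ab}\!\cdot\!J_{cd}$ proportional to $t-u$. The two coefficients are the parts of Eq.~(\ref{eq:Kamp}) even and odd under $t\leftrightarrow u$. Crossing then gives
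\begin{align}
4f^2{\cal M}={}&s\,\delta_{ab}\delta_{cd}+(t-u)\,J_{ab}\!\cdot\!J_{cd}\nonumber\\
&+t\,\delta_{ac}\delta_{bd}+(s-u)\,J_{ac}\!\cdot\!J_{bd}\nonumber\\
&+u\,\delta_{ad}\delta_{bc}+(s-t)\,J_{ad}\!\cdot\!J_{bc}.
\end{align}
As a check, the two real components of one $K_i$ have Weinberg's amplitude, ${\cal M}(11\to22)=(s-m^2)/f^2$.

Now let $a,b$ run over the four diquark states and $c,d$ over the four meson states. The generator $J^3$ preserves these two sets, while $J^{1,2}$ exchange them. At threshold, therefore,
\begin{equation}
{\cal M}=\frac{m^2}{f^2}\Big[\delta_{ab}\delta_{cd}
+\sum_{A=1,2}\big(J^A_{ac}J^A_{bd}+J^A_{ad}J^A_{bc}\big)\Big].
\end{equation}
Summed over states, the squares of the three terms give 16, 32 and 32. The interference of the first term with each of the others gives 16. The last two do not interfere, since the contributions of equal and unequal generators cancel. Thus $\sum|{\cal M}|^2=112\,m^4/f^4$.

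Write $s=4m^2(1+\epsilon)$. Each ordered pair of final states, with velocity $v_f$, contributes $\sigma v=|{\cal M}|^2v_f/[64\pi m^2(1+2\epsilon)]$, where $v$ is the laboratory-frame velocity. For $\eta\eta$ we have $v_f^2=(v_\eta^2+\epsilon)/(1+\epsilon)$, and for $K\bar K$ we have $v_f^2\simeq\epsilon$. The thermal averages are $\langle\epsilon\rangle=3/(2x)$ and $\langle\sqrt\epsilon\rangle=2/\sqrt{\pi x}$~\cite{GG}. The rate coefficients per real DM state are then
\begin{align}
k_\eta&=k_0\left[1+\frac{3}{4x}\Big(\frac17+\frac1{v_\eta^2}\Big)\right],\quad
k_0=\frac{49\,m^2v_\eta}{576\pi f^4},\nonumber\\
k_K&=k_0\,\frac{72}{7v_\eta\sqrt{\pi x}},
\label{eq:rates}
\end{align}
valid for $xv_\eta^2\gg1$. At freeze-out $k_K\simeq2.4\,k_0$, whereas at Galactic velocities only $k_0$ remains.\footnote{Box diagrams split $D$ from $K$. We estimate $|\delta m^2|\sim3\lambda^4B^2f^2/(128\pi^2m_\phi^2)\sim1$--$2\,{\rm GeV}^2$ for the universal benchmark below, taking $B\sim25f$. This is irrelevant at freeze-out. Depending on its sign, it either closes the $K\bar K$ channel today or raises the signal by a fraction $36|\delta m^2|^{1/2}/(7v_\eta m)\lesssim20\%$.} Chiral corrections are of order $s/(4\pi f)^2\sim10^{-3}$. Channels containing a $\pi$ open at $\sqrt s=2.19\,m$ and are suppressed by $e^{-0.19x_f}\simeq10^{-2}$.

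How much the $K\bar K$ channel depletes the DM depends on whether the mesons decay before converting back. With no particle asymmetry, the densities per real state obey
\begin{align}
{\cal D}n_D={}&-k_\eta(n_D^2-n_{\rm eq}^2)-k_K(n_D^2-n_K^2),\nonumber\\
{\cal D}n_K={}&-k_\eta(n_K^2-n_{\rm eq}^2)+k_K(n_D^2-n_K^2)\nonumber\\
&-\Gamma_K(n_K-n_{\rm eq}),
\label{eq:boltz}
\end{align}
where ${\cal D}=d/dt+3H$. Let $N[k]$ solve the one-species equation ${\cal D}N=-k(N^2-n_{\rm eq}^2)$, with all densities starting in equilibrium. Then, for every $\Gamma_K$ and at all times,
\begin{equation}
N[k_\eta+k_K]\leq n_D\leq N[k_\eta].
\label{eq:bracket}
\end{equation}

To prove this, note that each right-hand side in Eq.~(\ref{eq:boltz}) increases with the other density. Kamke's comparison theorem~\cite{Walter} therefore applies: a trial pair with the same initial values stays below the solution if its left-hand sides never exceed its right-hand sides, and above it in the opposite case. Since ${\cal D}n_{\rm eq}\leq0$, we have $N[k]\geq n_{\rm eq}$. The pair $(N[k_\eta+k_K],n_{\rm eq})$ solves the first equation. In the second, its left-hand side is non-positive and its right-hand side is non-negative, which gives the lower bound. The pair $(N[k_\eta],N[k_\eta])$ solves both equations apart from the non-positive decay term, which gives the upper bound. Because $n_K\geq n_{\rm eq}$, the same argument shows that $n_D$ decreases with $\Gamma_K$. The bounds are reached as $\Gamma_K\to\infty$ and $\Gamma_K\to0$.

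In the usual freeze-out approximation, the final abundance of $N[k]$ is inversely proportional to $\bar k=x_f\int_{x_f}^\infty k\,dx/x^2$. With four DM states, the observed density requires $\bar k/4=(\sigma v)_{\rm th}\simeq2.2\times10^{-26}\,{\rm cm^3/s}$~\cite{Steigman}, to an accuracy of about 10\%. The present-day cross section, normalized as for a self-conjugate particle, is $k_0/4\equiv R\,(\sigma v)_{\rm th}$. Equations~(\ref{eq:rates}) and (\ref{eq:bracket}) give
\begin{equation}
\left[1+\frac{3}{8x_f}\Big(\frac17+\frac1{v_\eta^2}\Big)+\frac{48}{7v_\eta\sqrt{\pi x_f}}\right]^{-1}\leq R\leq1 .
\label{eq:R}
\end{equation}
For our spectrum, $0.37\leq R\leq1$ and $f\simeq317\,R^{-1/4}$ GeV.

The DM may cool faster than the SM bath after freeze-out. This only reduces the velocity-dependent terms, so Eq.~(\ref{eq:R}) still holds. For $\Gamma_K\gg x_fH_f$, the lower bound is saturated if kinetic equilibrium persists. If the DM instead cools adiabatically from $x_f$ onward, then $x\to x^2/x_f$ in Eq.~(\ref{eq:rates}) and $R=0.44$.

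Table~\ref{tab} lists two benchmarks near the ends of this range.\footnote{For the hierarchical benchmark, Eq.~(\ref{eq:boltz}) implies $e^{-\Gamma_Kt}\leq n_K/n_D\leq1$. The $K\bar K$ channel is thus weighted by at most $\min(1,\Gamma_K/H)$, and adds at most $\frac83(\Gamma_K/H_f)^{3/4}k_K(x_f)\simeq0.1\,k_0$ to $\bar k$.} By continuity, varying $\lambda_d$ gives every intermediate value of $R$.

\begin{table}[t]
\caption{The elementary model, and composite benchmarks with universal and hierarchical couplings ($m=75$ GeV, $v_\eta=1/2$). All are thermal relics. Annihilation cross sections are normalized as for self-conjugate DM, in units of $10^{-26}\,{\rm cm^3/s}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ref.~\cite{ABHL} & Universal & Hierarchical\\
\hline
$\lambda_b$ & 2.16 & 0.5 & 0.5\\
$\lambda_d$ & --- & 0.5 & $10^{-3}$\\
$m_\phi$ [TeV] & 0.725 & 40 & 40\\
$f$ [GeV] & --- & 400 & 320\\
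$\Gamma_K/H_f$ & --- & 1400 & 0.004\\
$R$ & 1 & 0.37--0.44 & 0.86--1\\
$m_{\rm eq}$ [GeV] & 40 & 39 & 39\\
$(\sigma v)_{\rm eq}$ & 2.2 & 0.43--0.51 & 1.0--1.15\\
$\sigma_n$ [cm$^2$] & $1.1\times10^{-45}$ & $5\times10^{-50}$ & $1\times10^{-54}$\\
Cutoff [GeV] & $\lesssim4\times10^5$ & $>10^9$ & $>10^9$
\end{tabular}
\end{ruledtabular}
\end{table}

Because the $\eta$ is produced slowly, its photon spectrum can be related to existing $b\bar b$ fits. Let $F(\ln E)=E^2dN/dE$ for an $\eta$ at rest, and let $\tanh y=v_\eta$. The boost multiplies each photon energy by a factor $e^\ell$ that is uniformly distributed on $[e^{-y},e^y]$, so
\begin{equation}
F_{\rm lab}(z)=\cosh y\int_{-y}^{y}\frac{e^{2\ell}\,d\ell}{\sinh2y}\,F(z-\ell).
\end{equation}
The weight has unit norm, mean $\bar\ell=y\coth2y-1/2=0.187$, and variance $1/4-y^2/\sinh^22y=0.080$. Taylor's theorem gives
\begin{equation}
\left|\frac{F_{\rm lab}(z)}{\cosh y}-F(z-\bar\ell)\right|\leq0.041\,\max|F''| .
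\end{equation}
The $b\bar b$ spectrum is a bump of roughly unit Gaussian width in $\ln E$, so this distortion is about 4\% of the peak.

Neglecting scaling violations over a 20\% change in energy, the shift $\bar\ell$ amounts to a change of mass. Equating the radiated power, which scales as $\sigma v/m$, we find that the signal matches direct annihilation to $b\bar b$ with
\begin{align}
m_{\rm eq}&=\tfrac12m_\eta e^{\bar\ell}=0.52\,m,\nonumber\\
(\sigma v)_{\rm eq}&=\frac{m_{\rm eq}}{m}\,\frac{k_0}{4}=1.15\,R\times10^{-26}\ {\rm cm^3/s}.
\end{align}
The range 31--40 GeV favored in Ref.~\cite{Daylan} thus corresponds to $m\simeq60$--77 GeV.

At 40 GeV, Ref.~\cite{Kim} obtains $\sigma v<0.92\times10^{-26}\,{\rm cm^3/s}$ from dwarfs and $\sigma v<1.5\times10^{-26}\,{\rm cm^3/s}$ from antiprotons. A cascade with $R=1$ exceeds the dwarf limit, but our model satisfies both limits for $R\lesssim0.8$. The universal benchmark lies a factor of two below this dwarf limit, and at the level of the strongest one in Ref.~\cite{Raman}.

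The Galactic Center flux also depends on the halo. The normalization quoted in Ref.~\cite{ABHL}, $(1.7$--$2.3)\times10^{-26}\,{\rm cm^3/s}$, assumes a local density of $0.3\,{\rm GeV/cm^3}$~\cite{Daylan}. For $0.4\,{\rm GeV/cm^3}$ it becomes $(1.0$--$1.3)\times10^{-26}\,{\rm cm^3/s}$, which the hierarchical benchmark reproduces. The line-of-sight integral of the squared density must be larger still by a factor of up to 1.4 for $R=0.8$, and by 2--3 for the universal benchmark. Its estimated uncertainty is a factor of 3--5~\cite{Kong,Calore}.

We stress that our mechanism reconciles the dwarf limits with the thermal abundance, but cannot change the ratio of the Galactic and dwarf fluxes. For its adopted halo, Ref.~\cite{Kim} finds that dwarfs exclude the 68\% preferred region for spectra of this type, so a denser inner halo is needed. We have not performed a new fit to the gamma-ray data.

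Elastic scattering proceeds through Eq.~(\ref{eq:portal}), and is no longer tied to annihilation. The vector part of each diagonal dark current is conserved, so its forward matrix element counts constituents. The state $D_d$, which makes up half of the DM, couples to the valence down quarks. Both $D_d$ and $D_s$ couple to the nuclear charge through the $b$ loop of Refs.~\cite{ABCK,ABHL}. The amplitudes per nucleon have magnitudes
\begin{equation}
f_{\rm tree}=\frac{\lambda_d^2}{8m_\phi^2}\frac{2A-Z}{A},\quad
f_{\rm loop}=\frac{\alpha\lambda_b^2}{24\pi m_\phi^2}\frac ZA\ln\frac{m_\phi^2}{m_b^2},
\end{equation}
the latter at leading logarithm.

For hierarchical couplings the loop dominates, and $\sigma_n=\mu_n^2f_{\rm loop}^2/\pi$, where $\mu_n$ is the DM-nucleon reduced mass. For universal couplings and a xenon target,
\begin{equation}
\sigma_n=\frac{\mu_n^2f_{\rm tree}^2}{2\pi}\simeq2.1\times10^{-50}\,{\rm cm}^2
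\left(\frac{100\,{\rm TeV}}{m_\phi/\lambda_b}\right)^4 .
\end{equation}
This lies below the strongest point of the LZ limit for $m_\phi/\lambda_b>32$ TeV. Universal couplings, which were disfavored in Ref.~\cite{ABHL}, are therefore allowed. Within the range of Eq.~(\ref{eq:window}), they predict $\sigma_n\gtrsim2\times10^{-50}\,{\rm cm}^2$.

Collider searches do not constrain the benchmarks. The mediator is too heavy to be produced at the LHC, and the dark hadrons couple to quarks only through Eq.~(\ref{eq:portal}), with a coefficient below $10^{-10}\,{\rm GeV}^{-2}$. The sbottom and mono-$b$ signatures of the elementary model are consequently lost.

The smaller coupling also removes the low-scale vacuum instability found in Ref.~\cite{ABHL}. Writing $\phi$ as a $3\times2$ matrix, the quartic potential is $\kappa_1({\rm tr}\,\phi^\dagger\phi)^2+\kappa_2\,{\rm tr}(\phi^\dagger\phi\,\phi^\dagger\phi)$. It is positive exactly when $p=\kappa_1+\kappa_2$ and $q=\kappa_1+\kappa_2/2$ are both positive. Neglecting hypercharge and the Higgs portal, as in Ref.~\cite{ABHL}, the general one-loop formulas~\cite{Luo} give
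\begin{align}
\beta_p={}&40p^2-32pq+32q^2-Gp-2\textstyle\sum_i\lambda_i^4\nonumber\\
&+\tfrac{13}{6}g_3^4+g_3^2g_D^2+\tfrac98g_D^4,\nonumber\\
\beta_q={}&40q^2-24pq+24p^2-Gq-\textstyle\sum_i\lambda_i^4\nonumber\\
&+\tfrac{37}{24}g_3^4+\tfrac94g_3^2g_D^2+\tfrac98g_D^4,\nonumber\\
\beta_{\lambda_i}={}&\lambda_i\big(\tfrac52\lambda_i^2+\textstyle\sum_j\lambda_j^2-4g_3^2-\tfrac94g_D^2\big),\nonumber\\
\beta_{g_3}={}&-\tfrac{20}{3}g_3^3,\qquad\beta_{g_D}=-\tfrac{29}{6}g_D^3 .
\end{align}
Here $\beta_X=16\pi^2dX/d\ln Q$, $g_D$ is the dark gauge coupling, and $G=16g_3^2+9g_D^2-4\sum_i\lambda_i^2$.

At $Q=40$ TeV we take $\lambda_i\leq0.5$, $0<p,q\leq0.05$, $g_3^2=0.82$ and $g_D^2=4$. The last value corresponds to a strong scale near $5f$, as estimated by scaling from QCD. By $10^9$ GeV, the gauge couplings have fallen to $g_3^2=0.48$ and $g_D^2=1.15$. Throughout this range $\beta_{\lambda_i}<0$, and hence $2\sum_i\lambda_i^4\leq3/8<9g_D^4/8$. It follows that $\beta_p>0$ at $p=0$ and $\beta_q>0$ at $q=0$, so neither coupling can reach zero.

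To bound them from above, define $r=\max(p,q)/g_D^2$ and $d\tau=g_D^2\,d\ln Q/(16\pi^2)$. Since $G>29g_D^2/3$ and $g_3^2/g_D^2\leq0.42$, we have
\begin{equation}
\frac{dr}{d\tau}\leq40r^2+2.4 .
\end{equation}
This integrates to $r\leq0.245\tan(9.80\,\tau+0.051)$. The resulting bound on $p$ and $q$ increases with $Q$, and reaches 1.1 at $10^9$ GeV, where $\tau=0.129$. At one loop, the new sector is therefore stable and free of Landau poles at least up to this scale.

In summary, confinement allows the matter fields of bottom flavored DM to produce the spectrum of the Galactic Center excess while evading LZ and the LHC. The DM is still a thermal relic, and MFV still accounts for its stability and for flavor safety. The symmetry that relates it to the unstable mesons fixes the strength of a channel that acts mainly in the early universe, and this can bring the present rate below the dwarf limits without a resonance. For a given dark spectrum, the rate cannot fall below Eq.~(\ref{eq:R}). A robust dwarf limit well below $4\times10^{-27}\,{\rm cm^3/s}$ at 40 GeV would exclude our benchmark spectrum for all couplings in Eq.~(\ref{eq:window}), and xenon experiments can probe the universal case independently.

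\end{document}
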